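\documentclass[prx,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Localization in a double well with position and momentum dissipation\\ beyond the semiclassical limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ohmic friction localizes a quantum particle in one minimum of a double well once its strength exceeds a critical value $\alpha_c$. Instanton calculations predict that a second bath, coupled to the momentum, favors tunneling and raises $\alpha_c$ slightly above one. Here we treat the full path integral with correlation inequalities, without a semiclassical or two-level approximation, and prove that the shift is unbounded. For the parabolic double well at strong momentum coupling we obtain $\alpha_c=(L+3\ln L)/\pi+O(1)$ with $L=\ln[(1+\tau_p\omega_c)(\hbar\omega_0/2V_0)^2]$. Here $\tau_p$ and $\omega_c$ are the coupling and the cutoff of the momentum bath, $\omega_0$ is the frequency of the wells, and the barrier height $V_0$ is arbitrary. For every $\tau_p>0$ the transition disappears when the cutoff is removed. The same law, with prefactor $6/\pi^2$, holds for the quartic double well. It also shows that $\alpha_c$ diverges for a vanishing barrier, where Monte Carlo data had suggested saturation.
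\end{abstract}
\maketitle

\section{Introduction}

An environment can change the ground state of a quantum system qualitatively. The standard example is a particle in a double well whose position is coupled to an Ohmic bath of oscillators \cite{CL,Weiss}. Above a critical value $\alpha_c$ of the dimensionless friction the particle stays in one well \cite{Chakravarty,Bray}. For a high barrier the problem reduces to the spin-boson model and $\alpha_c$ is close to one \cite{Leggett}. In that two-level model the transition is established rigorously \cite{SD}, and a proof of the universal jump of the order parameter has recently been given \cite{Bhattacharya}. Less is known for the full potential. Osada and Spohn proved that Brownian paths with a slowly decaying interaction can order \cite{OS}. The position of the transition for low barriers has been studied with approximate renormalization group methods \cite{Aoki,Yokota} and with Monte Carlo simulations. From the latter, Matsuo et al.\ concluded that $\alpha_c$ saturates as the barrier vanishes \cite{Matsuo}.

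A bath coupled to the momentum (unconventional dissipation) acts against one coupled to the position (conventional dissipation). It lowers the effective mass \cite{AP} and enlarges the position fluctuations, which diverge with the bath cutoff \cite{Cuccoli}. Maile, Andergassen and Rastelli combined both baths in a parabolic double well \cite{MAR}. With the instanton technique they found an enhanced tunnel splitting and an upward shift of $\alpha_c$. This shift is proportional to the instanton activity, so it is exponentially small where the method is controlled. They suggested that the effect is much larger outside the semiclassical regime. Later work on metastable potentials is semiclassical as well \cite{Maile21,Maile22}.

Here we prove this suggestion and determine the size of the effect. We first derive explicit bounds on the susceptibility, which give a lower bound on $\alpha_c$ without unknown constants. We then locate the transition to within an additive constant throughout a regime in which $\alpha_c$ is large. Momentum dissipation reaches this regime for any barrier height, and $\alpha_c$ grows there as the logarithm of $\tau_p\omega_c$. We obtain the exact coefficients of this logarithm and of the subleading double logarithm.

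Our tools come from statistical mechanics. We use the random walk representation of Brydges, Fr\"ohlich and Spencer \cite{BFSp}, and the combination of skeleton inequalities with a continuity argument due to Brydges, Fr\"ohlich and Sokal \cite{BFS1,BFS2}. Localization is reduced, through the comparison inequality of Wells \cite{Wells}, to the ordering of the inverse-square Ising chain \cite{FS}. A logarithmic shift of a critical line is familiar from two-dimensional $\phi^4$ theory \cite{Chang}, and a small mass is known to suppress order in anharmonic crystals \cite{AKKR}. The new steps are skeleton-type bounds for a potential with a cusp and a block argument that proves localization with matching accuracy.

Section~\ref{Sec.model} defines the model and maps it to a ferromagnet. Section~\ref{Sec.results} gives the results for the different dissipative cases and outlines their derivation, and Section~\ref{Sec.conclusions} concludes. The complete proofs are in the Appendices.

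\section{Model and Methods}
\label{Sec.model}

\subsection{The action in presence of conventional and unconventional dissipation}

We consider a particle of mass $m$ in a symmetric potential with minima at $\pm a_0$ and curvature $m\omega_0^2$ at the minima. After both baths are integrated out, the quadratic part of the Euclidean action has the kernel \cite{MAR}
\begin{equation}
m\gamma|\omega|+\frac{m\omega^2}{1+\tau_p|\omega|f_c(\omega)},\qquad f_c(\omega)=\frac{1}{1+|\omega|/\omega_c}.
\end{equation}
Here $\gamma$ and $\tau_p$ are the couplings to the position and to the momentum. As in Ref.~\cite{MAR}, the momentum bath has a Drude cutoff $\omega_c$ and the position bath is strictly Ohmic.

We measure lengths in units of $a_0$ and times in units of $\hbar/(m\omega_0^2a_0^2)$. Paths of period $\beta$ then have the weight $e^{-S}$, with
\begin{align}
S&=\int_0^\beta dt\,\Big[\tfrac12x_t(Kx)_t+V(x_t)-hx_t\Big],\label{Eq.action}\\
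K(\omega)&=g|\omega|+g_p|\omega|\frac{\theta|\omega|}{1+\theta|\omega|}+\mu\omega^2 .\label{Eq.K}
\end{align}
We have included a static force $h\ge0$. The parameters are $\theta=(m\omega_0^2a_0^2/\hbar)(\tau_p+1/\omega_c)$ and
\begin{equation}
g=\frac{\pi\alpha}{2}=\frac{m\gamma a_0^2}{\hbar},\qquad
g_p=\frac{\pi\alpha_p}{2}=\frac{ma_0^2}{\hbar}\frac{\tau_p\omega_c^2}{(1+\tau_p\omega_c)^2},\qquad
\mu=e^{-L}=\frac{(m\omega_0a_0^2/\hbar)^2}{1+\tau_p\omega_c}.\label{Eq.parameters}
\end{equation}
The coupling $\alpha$ is that of Ref.~\cite{Matsuo} and equals $\eta/2\omega_0$ in the notation of Ref.~\cite{MAR}. The momentum bath thus reduces the mass $\mu$ and adds a friction $\alpha_p$ at high frequencies.

We treat the parabolic double well of Ref.~\cite{MAR} and the quartic one of Ref.~\cite{Matsuo},
\begin{equation}
V_{\rm par}(x)=\tfrac12(|x|-1)^2,\qquad V_{\rm qu}(x)=\tfrac18(x^2-1)^2 .
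\end{equation}
In terms of the barrier height, $m\omega_0a_0^2/\hbar$ equals $2V_0/\hbar\omega_0$ in the first case and $8V_0/\hbar\omega_0$ in the second.

\subsection{Susceptibility and order parameter}

Let $G(t,u)=\langle x_tx_u\rangle$ at $h=0$. At zero temperature we define
\begin{equation}
\chi=\limsup_{\beta\to\infty}\int_0^\beta dt\,G(0,t),\qquad
M=\lim_{h\downarrow0}\liminf_{\beta\to\infty}\langle x_0\rangle_h .
\end{equation}
The physical susceptibility is $\chi/m\omega_0^2$, so a single harmonic well has $\chi=1$. We call the particle \emph{localized} if $M>0$ and \emph{delocalized} if $\chi<\infty$. The latter implies $M=0$ (App.~\ref{App.tools}).

We do not assume that there is only one transition. Let $\alpha_c^-$ be the infimum of the couplings at which the particle is not delocalized, and $\alpha_c^+$ the supremum of those at which it is not localized. Every statement on $\alpha_c$ below holds for both.

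\subsection{Mapping to a ferromagnet}

The kernel can be written as
\begin{equation}
K(\omega)=\mu\omega^2+\frac2\pi\int_0^\infty d\nu\,\frac{\omega^2}{\omega^2+\nu^2}\,j(\nu),\qquad
j(\nu)=g+g_p\frac{\theta^2\nu^2}{1+\theta^2\nu^2}.
\end{equation}
Equivalently, $K(\omega)=\mu\omega^2+\int dt\,J(t)(1-\cos\omega t)$ with
\begin{equation}
J(t)=\frac1\pi\int_0^\infty d\nu\,\nu j(\nu)e^{-\nu|t|}\ \ge\ \frac{g}{\pi t^2}.\label{Eq.J}
\end{equation}
Since $J$ is the Laplace transform of a positive function, the path is a reflection positive ferromagnet on the imaginary time axis, even when both baths are present. This makes correlation inequalities available.

\subsection{The smeared potential}

Two explicit functions enter our results. The first is the curvature $V''$ averaged over a centered Gaussian of variance $y$. We denote it by $v(y)$ and its zero by $y_*$:
\begin{equation}
v_{\rm par}(y)=1-\kappa(y),\quad \kappa(y)=\sqrt{\frac{2}{\pi y}},\quad y_*=\frac2\pi;\qquad\quad
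v_{\rm qu}(y)=\frac{3y-1}{2},\quad y_*=\frac13 .
\end{equation}
In both cases $v$ is increasing and concave. The second function is the position variance in a harmonic well of curvature $r>0$,
\begin{equation}
\Sigma(r)=\frac1\pi\int_0^\infty\frac{d\omega}{r+K(\omega)} .
\end{equation}
For any positive $\bar g\ge g+g_p$ and for $r'\ge r$ it satisfies
\begin{align}
\Sigma(r)&\ge\frac{1}{\pi\bar g}\ln\frac{\bar g^2}{r\mu},\label{Eq.Slow}\\
\Sigma(r)&\le\frac{1}{\pi g}\Big[1+\ln\Big(1+\frac{g^2}{r\mu}\Big)\Big],\label{Eq.Sup}\\
0\le\Sigma(r)-\Sigma(r')&\le\frac{1}{\pi g}\ln\frac{r'}{r}.\label{Eq.Sdiff}
\end{align}
The first bound follows from $r+K\le(r+\bar g\omega)(1+\mu\omega/\bar g)$. For the second, use $K\ge g\omega$ below $\omega=g/\mu$ and $K\ge\mu\omega^2$ above. The third follows from $-\Sigma'(r)\le1/(\pi gr)$.

\section{Results}
\label{Sec.results}

We begin with an explicit bound and apply it to each bath separately. We then turn to the phase boundary in presence of both.

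\subsection{Unconventional dissipation}

\subsubsection{Bounds on the susceptibility}

\begin{theorem}\label{Th.1}
Let $\gamma,\tau_p\ge0$ and suppose that $k=\sqrt{2/[\pi\Sigma(1)]}<1$. For the parabolic double well,
\begin{equation}
1-k\ \le\ \chi^{-1}\ \le\ 1-k\sqrt{1-k}.\label{Eq.th1}
\end{equation}
The left inequality also holds for the quartic double well.
\end{theorem}

The proof is in App.~\ref{App.bounds}. The parabolic double well is a harmonic well plus the term $-|x|$. In the random walk representation this term enters only through the probability density at the cusp. That density is at most the one of a Gaussian with variance $\Sigma(1)$.

\subsubsection{The fate of the tunnel splitting}

Let $\gamma=0$. A doublet with positions $\pm a_0$ and splitting $\hbar\Delta$ has the susceptibility $2a_0^2/\hbar\Delta$. For the parabolic well we therefore define the scale $\hbar\Delta_\chi=4V_0/\chi$. It equals the tunnel splitting in a two-level description and remains meaningful when there is no doublet. Theorem~\ref{Th.1} and Eq.~(\ref{Eq.Slow}) give
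\begin{equation}
\hbar\Delta_\chi\ge4V_0(1-k),\qquad k^2\le\frac{2\bar g}{L+2\ln\bar g},\label{Eq.splitting}
\end{equation}
whenever the last denominator is positive. As an example take $V_0=8\hbar\omega_0$ and $\omega_c=10^3\omega_0$, as in Ref.~\cite{MAR}. Without dissipation the splitting carries a factor $e^{-16}$. For $\omega_0\tau_p=20$ we may use $\bar g=0.8$, which gives $k<0.64$ and $\hbar\Delta_\chi>1.4\,V_0$.

We have $k\to0$ if $\tau_p\to\infty$, and also if $\omega_c\to\infty$ at any fixed $\tau_p>0$. In both limits
\begin{equation}
\chi=1+k+O(k^2),\label{Eq.harmonic}
\end{equation}
so the particle responds as in a single harmonic well. The same holds at any fixed $\gamma>0$. The cutoff dependence, which is weak for the parameters of Ref.~\cite{MAR}, therefore dominates in the end. In particular, the limits $V_0/\hbar\omega_0\to\infty$ and $\omega_c\to\infty$ do not commute.

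\subsection{Conventional dissipation}

For $L>2$, inserting $\bar g=L/2+\ln(L/2)$ in Eq.~(\ref{Eq.Slow}) gives $\Sigma(1)>2/\pi$. By Theorem~\ref{Th.1}, the particle is delocalized in both potentials whenever
\begin{equation}
\alpha+\alpha_p\le\frac1\pi\Big(L+2\ln\frac L2\Big),\qquad L>2.\label{Eq.explicit}
\end{equation}
For $\tau_p=0$ we have $\alpha_p=0$, and in the quartic well $L=2\ln(\hbar\omega_0/8V_0)$. Hence $\alpha_c\to\infty$ as $V_0/\hbar\omega_0\to0$. This rules out the saturation inferred for the same model in Ref.~\cite{Matsuo}. The conflict is only with the extrapolation made there, since the growth is logarithmic and Eq.~(\ref{Eq.explicit}) requires $\hbar\omega_0/V_0>8e$. Theorem~\ref{Th.2} below gives the exact rate, $\alpha_c\sim(12/\pi^2)\ln(\hbar\omega_0/V_0)$.

\subsection{Conventional and unconventional dissipation}

\subsubsection{The phase boundary}

Equation~(\ref{Eq.explicit}) already gives shifts of order one at high barriers. For the parabolic well with $V_0=4\hbar\omega_0$, $\omega_c=10^3\omega_0$ and $\omega_0\tau_p=10$ we have $L\approx5.05$ and $\pi\alpha_p\approx1.60$, so that $\alpha_c>1.68$. Our main result determines the transition from both sides.

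\begin{theorem}\label{Th.2}
There are absolute constants $L_0$ and $C$ such that the following holds for both potentials. Let $L\ge L_0$ and $\alpha_p\le L/2\pi$, and let $\alpha_*$ be the unique coupling at which
\begin{equation}
\Sigma(1/L)=y_* .\label{Eq.criterion}
\end{equation}
Then the particle is delocalized for all $0\le\alpha\le\alpha_*-C$ and localized for all $\alpha\ge\alpha_*+C$. Moreover,
\begin{equation}
A\,(L+3\ln L)-\alpha_p-C\ \le\ \alpha_c\ \le\ A\,(L+3\ln L)+C,\label{Eq.main}
\end{equation}
where $A=2/(\pi^2y_*)$. Thus $A=1/\pi$ for the parabolic and $A=6/\pi^2$ for the quartic double well.
\end{theorem}

The hypotheses hold at any fixed barrier height for large $\tau_p$, because then $L\to\infty$ and $\alpha_p\to0$. For the model of Ref.~\cite{MAR} we obtain
\begin{equation}
\alpha_c=\frac{L+3\ln L}{\pi}+O(1),\qquad
L=\ln\Big[(1+\tau_p\omega_c)\Big(\frac{\hbar\omega_0}{2V_0}\Big)^2\Big].\label{Eq.law}
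\end{equation}
To leading order $\gamma_c\sim(\hbar/2ma_0^2)\ln(\tau_p\omega_c)$, which depends on the distance between the wells but not on their curvature.

The hypotheses also hold for $\omega_c\to\infty$ at any fixed $\tau_p>0$. In this limit the left side of Eq.~(\ref{Eq.main}) is the sharp one: $\alpha_c=A(L+3\ln L)-\alpha_p+O(1)$, with an error that is eventually below an absolute constant (App.~\ref{App.final}).

\subsubsection{Basic steps of the derivation}

The following picture motivates Eq.~(\ref{Eq.criterion}). For large $g$ each frequency octave contributes a variance of order $1/g$, and the fast modes mainly smear the potential. The barrier survives as long as the accumulated variance stays below $y_*$. This Gaussian description fails when the effective curvature has dropped to order $1/g\sim1/L$, which sets the infrared cutoff.

The proof makes this precise. We add an auxiliary curvature $\lambda$ and bound $\chi^{-1}$ from both sides in terms of $\lambda+v(\langle x^2\rangle)$ (App.~\ref{App.bounds}). These bounds control the system as long as $\chi\le g$. If $\Sigma(1/g)$ exceeds $y_*$ by a large multiple of $1/g$, then $\chi$ never reaches $g$ (App.~\ref{App.deloc}). If it falls short by such an amount, the average position over a time interval of order $g^2$ has a variance much larger than $1/g$. A chain of such intervals then dominates an ordered Ising chain (App.~\ref{App.loc}).

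\section{Conclusions}
\label{Sec.conclusions}

We have shown that momentum dissipation moves the localization transition to arbitrarily strong friction, whatever the height of the barrier, and we have located the transition up to an additive constant. The mechanism is the smearing of the barrier by fast position fluctuations, which a dilute instanton gas does not describe. The same mechanism makes $\alpha_c$ diverge for a shallow barrier without any momentum bath. Circuits with charge dissipation \cite{Maile18,Maile22} are a natural setting for these effects.

Our results have the following limits. The constants in Theorem~\ref{Th.2} are not evaluated, so for given parameters the usable statements are Eqs.~(\ref{Eq.th1}) and (\ref{Eq.explicit}). We do not treat weak momentum coupling at a high barrier and moderate cutoff, where $L<2$ and Ref.~\cite{MAR} remains the appropriate description. We also do not determine the critical behavior inside the window $|\alpha-\alpha_*|<C$, or the effect of a cutoff in the position bath.

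\appendix

\section{Time slicing and quoted results}
\label{App.tools}

We divide the period $\beta$ into an even number of steps $\epsilon$ and set
\begin{equation}
(Kx)_t=\frac{\mu}{\epsilon^2}(2x_t-x_{t+\epsilon}-x_{t-\epsilon})+\epsilon\sum_{n\neq0}J(n\epsilon)(x_t-x_{t+n\epsilon}).
\end{equation}
Integrals over time stand for $\epsilon\sum_t$, and $\delta(t,u)=\delta_{tu}/\epsilon$. Inequalities between kernels are meant entry by entry.

The symbol $K_\epsilon(\omega)$ converges to $K(\omega)$ and is at least $4\mu\omega^2/\pi^2$ for $|\omega|\le\pi/\epsilon$. Hence the Gaussian measure with covariance $(K+1)^{-1}$ converges as $\epsilon\to0$. The remaining weight is bounded by $\exp[{\rm const}\int dt\,(1+|x_t|)]$, so the moments of $x$ converge to those of Eq.~(\ref{Eq.action}).

We work on the lattice, with $\beta$ large and then $\epsilon$ small. In the Appendices $\chi=\int dt\,G(0,t)$ is the lattice susceptibility, and $G_0=G(t,t)$. All bounds are uniform in this regime and so pass to the limit. We write $P_r=(K+r)^{-1}$ and $\widetilde\Sigma(r)=P_r(t,t)$, which converges to $\Sigma(r)$. The letters $C$ and $c$ denote positive absolute constants that may change from line to line.

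We replace $V$ by $V+\lambda x^2/2$ with $\lambda\ge0$. Besides the full ring we consider \emph{blocks}, in which $x=0$ outside an interval. This amounts to deleting the couplings across the ends of the interval while keeping the diagonal of $K$. We use the following known results for ferromagnets with even site potentials and nonnegative fields.

(i) \emph{Griffiths inequalities} \cite{Ginibre,Sylvester}. The averages $\langle x_t\rangle$ and $\langle x_tx_u\rangle$ are nonnegative and increase with the couplings and fields. They decrease if an increasing function of $|x|$ is added to the potential at any site.

(ii) \emph{GHS and Lebowitz inequalities} \cite{EMN,Lebowitz}. Suppose that each site potential has a derivative that is convex on $[0,\infty)$. Then $\langle x_t\rangle$ is concave along nonnegative directions in the fields, and at zero field the connected four-point function is nonpositive. The cusp is covered as the limit $\eta\downarrow0$ of $-\sqrt{x^2+\eta}$. In particular $\langle x_0\rangle_h\le h\chi$, and at $h=0$
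\begin{equation}
0\le-\partial_\lambda G(t,t')\le\int du\,G(t,u)G(u,t').\label{Eq.Leb}
\end{equation}

(iii) \emph{Skeleton inequality} \cite{BFS1}. For $V_{\rm qu}$ at $h=0$, the connected four-point function at times $t_1,\dots,t_4$ is at least $-C\int du\prod_iG(t_i,u)$.

(iv) \emph{Infrared bound} \cite{FILS}. On the ring, for couplings of the form (\ref{Eq.J}) and any site potential, the Fourier transform of $G$ obeys $\hat G(\omega)\le1/K_\epsilon(\omega)$ for $\omega\ne0$.

(v) \emph{Random walk representation} \cite{BFSp,BFS1}. Write the site potential as $U(x^2)$ and let $h=0$. For $T=(T_u)\ge0$, let $Z_T$, $\langle\cdot\rangle_T$ and $G_T$ refer to the shifted potentials $U(x_u^2+2T_u)$. Let $X$ be the continuous-time random walk with generator $-K$, and let $\epsilon T_u$ be the time it has spent at $u$ up to time $\zeta$. Define
\begin{equation}
W_{t't}[F]=\frac1\epsilon\int_0^\infty d\zeta\ \mathrm E_{t'}\Big[\mathbf 1(X_\zeta=t)\,\frac{Z_T}{Z_0}\,F\Big],
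\end{equation}
where the walk starts at $t'$. Then
\begin{equation}
\langle x_{t'}f(x_t)\rangle=W_{t't}\big[\langle f'(x_t)\rangle_T\big],\qquad G(t',t)=W_{t't}[1].\label{Eq.RW}
\end{equation}
The identity extends to $V_{\rm par}$ and $f=\sgn$ by dominated convergence. Indeed, $Z_T/Z_0\le\exp(-\zeta+\sqrt{2\beta\zeta})$, and the density of $x_t$ is bounded uniformly in $T$ because the shifted potentials have curvature at most $1+\lambda$.

(vi) \emph{Fr\"ohlich--Spencer theorem} \cite{FS}. There is a finite $J_0$ such that the Ising chain with weight $\exp[J_0\sum_{i<j}\sigma_i\sigma_j/(i-j)^2]$ has a spontaneous magnetization $M_0>0$.

\section{Bounds on the correlation function}
\label{App.bounds}

Throughout this Appendix $h=0$. Integration by parts gives the equation of motion
\begin{equation}
[(K+\lambda)G](t,t')+\langle V'(x_t)x_{t'}\rangle=\delta(t,t').\label{Eq.motion}
\end{equation}
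For the shifted parabolic well the force term is $V'(x)=x-x/\sqrt{x^2+2T_t}$. It is convex for $x>0$, so (ii) applies. The shift adds an increasing function of $|x|$ to the potential, so $G_T\le G$ by (i).

\subsection{The distribution at a single time}

\begin{lemma}\label{L.1}
Consider the parabolic well on the ring or in a block, with any shift $T$. Let $p_T$ be the density of $x_t$ and $y=G_T(t,t)$. Then
\begin{equation}
2p_T(0)\le\kappa(y),\qquad \langle x_u\sgn x_t\rangle_T\ge\kappa(y)\,G_T(u,t).
\end{equation}
\end{lemma}

\begin{proof}
Fixing $x_t=x>0$ produces nonnegative fields proportional to $x$ at all other sites. By (ii) the conditional mean $e_u(x)$ of $x_u$ is concave, with $e_u(0)=0$. The function $-(\ln p_T)'$ is the sum of $\epsilon V'(x)$, a linear term, and nonpositive multiples of the $e_u$. It is therefore convex for $x>0$, with a nonpositive limit at $0$. Hence $-(\ln p_T)'/x$ is nondecreasing, which means that $\ln p_T$ is concave in $z=x^2$.

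Let $\varphi$ be the centered Gaussian density of variance $y$. Then $\ln(p_T/\varphi)$ is concave in $z$, and $p_T-\varphi$ is orthogonal to $1$ and $z$. Unless it vanishes, $p_T-\varphi$ therefore has the signs $-,+,-$ as $z$ increases. This gives $p_T(0)\le\varphi(0)$, which is the first claim.

Subtracting from $\sqrt z$ its chord through the two points of sign change leaves a function with the same signs. Thus $\langle|x_t|\rangle_T\ge\int dx\,|x|\varphi=y\kappa(y)$. Finally, $e_u(x)/x$ and $1/x$ are both nonincreasing for $x>0$. Chebyshev's integral inequality for the probability measure $2x^2p_T(x)dx/y$ on $x>0$ gives
\begin{equation}
\frac{\langle x_u\sgn x_t\rangle_T}{y}\ge\frac{G_T(u,t)}{y}\,\frac{\langle|x_t|\rangle_T}{y},
\end{equation}
and the second claim follows.
\end{proof}

\subsection{Lower bound on the correlation function}

\begin{lemma}\label{L.2}
For either potential, on the ring or in a block, let $r=\lambda+v(\max_tG(t,t))$. Then $K+r$ is positive definite on that domain and $G\ge(K+r)^{-1}\ge0$. On the ring this implies
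\begin{equation}
0<\chi^{-1}\le r,\qquad G_0\ge\widetilde\Sigma(r).\label{Eq.first}
\end{equation}
For the shifted parabolic well on the ring, with the same $r$ and $R=\{u:T_u>0\}$,
\begin{equation}
G_T(t,t)\ge\widetilde\Sigma(1+\lambda),\qquad
G_T(t,t)\ge\widetilde\Sigma(r)-\kappa(G_0)\int_Rdu\,P_r(t,u)^2 .\label{Eq.shifted}
\end{equation}
\end{lemma}

\begin{proof}
We have $\langle V'(x_t)x_{t'}\rangle\le v(G(t,t))G(t,t')$, by Lemma~\ref{L.1} for $V_{\rm par}$ and by (ii) for $V_{\rm qu}$. Equation~(\ref{Eq.motion}) then gives $QG\ge\delta$ for $Q=K+r$. The symmetric matrix $Q$ has nonpositive off-diagonal entries, and it maps the positive vector $\int dt'\,G(\cdot,t')$ to a positive vector. Such a matrix is diagonally dominant after a rescaling, so it is positive definite and has a nonnegative inverse. Hence $G\ge Q^{-1}$. On the ring $K$ annihilates constants, which gives Eq.~(\ref{Eq.first}).

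In the shifted system we use Lemma~\ref{L.1} and $G_T(t,t)\le G_0$ for $t\notin R$. For $t\in R$ we use $\langle x_{t'}x_t/\sqrt{x_t^2+2T_t}\rangle_T\ge0$, which holds because $e_{t'}(x)\ge0$ for $x>0$. With $\kappa=\kappa(G_0)$, the same argument gives $G_T\ge(K+r+\kappa\mathbf 1_R)^{-1}$. By the resolvent identity this is at least $P_{r+\kappa}=P_{1+\lambda}$, and also at least $P_r-\kappa P_r\mathbf 1_RP_r$.
\end{proof}

\subsection{Proof of Theorem~\ref{Th.1}}

For the parabolic well on the ring, Eqs.~(\ref{Eq.motion}) and (\ref{Eq.RW}) and Lemma~\ref{L.1} give
\begin{equation}
[(K+1+\lambda)G](t,t')-\delta(t,t')=W_{t't}[2p_T(0)]\le W_{t't}\big[\kappa(G_T(t,t))\big].\label{Eq.upper}
\end{equation}
By the first bound in Eq.~(\ref{Eq.shifted}), the right side is at most $\kappa(\widetilde\Sigma(1+\lambda))G(t,t')$. Integrating over $t'$ yields
\begin{equation}
\chi^{-1}\ge\lambda+v\big(\widetilde\Sigma(1+\lambda)\big).\label{Eq.meanfield}
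\end{equation}
For $\lambda=0$ this becomes the left inequality of Eq.~(\ref{Eq.th1}).

With $\tilde k=\kappa(\widetilde\Sigma(1))<1$ the same bound reads $(K+1-\tilde k)G\le\delta$. Hence $G_0\le\widetilde\Sigma(1-\tilde k)\le\widetilde\Sigma(1)/(1-\tilde k)$. Equation~(\ref{Eq.first}) then gives $\chi^{-1}\le1-\kappa(G_0)\le1-\tilde k(1-\tilde k)^{1/2}$, and $\tilde k\to k$.

Finally, $V_{\rm qu}'-V_{\rm par}'=(x-1)^2(x+2)/2\ge0$ for $x>0$. By (i), the susceptibility of the quartic well is at most that of the parabolic well. \hfill$\square$

\subsection{Second-order bound}

\begin{lemma}\label{L.3}
On the ring let $r=\lambda+v(G_0)$. For $V_{\rm par}$ assume $\widetilde\Sigma(1+\lambda)\ge2/5$. Then
\begin{equation}
\chi^{-1}\ge\lambda+v\big(\widetilde\Sigma(r)\big)-C\int dt\,G(0,t)^3 .\label{Eq.second}
\end{equation}
\end{lemma}

\begin{proof}
For $V_{\rm qu}$, insert (iii) into Eq.~(\ref{Eq.motion}), integrate over $t'$, and use $G_0\ge\widetilde\Sigma(r)$.

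For $V_{\rm par}$, the variances $G_0$, $G_T(t,t)$ and $\widetilde\Sigma(r)$ are all at least $2/5$. In this range $\kappa$ and $\kappa'$ are bounded. Equation~(\ref{Eq.shifted}) and $P_r\le G$ therefore give
\begin{equation}
\kappa(G_T(t,t))\le\kappa\big(\widetilde\Sigma(r)\big)+C\int du\,\mathbf 1(u\in R)\,G(t,u)^2 .\label{Eq.kappa}
\end{equation}
We need the weight of the walks that visit $u$. Split such a walk at its first visit to $u$, and let $T'$ be the value of $T$ at that moment. We write $Z_T/Z_0=(Z_{T'}/Z_0)(Z_T/Z_{T'})$ and apply the strong Markov property, together with Eq.~(\ref{Eq.RW}) for the system shifted by $T'$. This gives
\begin{equation}
W_{t't}[\mathbf 1(u\in R)]=\mathrm E_{t'}\Big[\frac{Z_{T'}}{Z_0}G_{T'}(u,t)\Big]\le\mathrm E_{t'}\Big[\frac{Z_{T'}}{Z_0}\Big]G(u,t).
\end{equation}
For $t=u$ the left side equals $G(t',u)$, while $G_{T'}(u,u)\ge2/5$. Hence $\mathrm E_{t'}[Z_{T'}/Z_0]\le\frac52G(t',u)$, and
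\begin{equation}
W_{t't}[\mathbf 1(u\in R)]\le\tfrac52\,G(t',u)G(u,t).\label{Eq.hit}
\end{equation}
Inserting Eqs.~(\ref{Eq.kappa}) and (\ref{Eq.hit}) into Eq.~(\ref{Eq.upper}) and integrating over $t'$ proves the claim.
\end{proof}

\section{The delocalized side}
\label{App.deloc}

This Appendix and the next one prove the two parts of the following statement. It holds for any kernel of the form (\ref{Eq.K}).

\begin{proposition}
There are absolute constants $g_0,C_1,C_2$ with the following property. Let $g\ge g_0$, $g_p\le g$ and $\mu\le1$. For $V_{\rm par}$ assume in addition $\Sigma(1/g)\ge1/2$.

(a) If $\Sigma(1/g)\ge y_*+C_1/g$, then $\chi\le g$.

(b) If $\Sigma(1/g)\le y_*-C_2/g$, then $M>0$.
\end{proposition}

\subsection{Consequences of the infrared bound}

We take $\beta$ and $\epsilon$ such that $|\widetilde\Sigma(r)-\Sigma(r)|\le1/g$ for all $r\ge1/g$. This is possible because these functions are monotone and the limit is continuous and vanishes at infinity.

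Fix $\rho>0$ and suppose that $\chi\le1/\rho$. Since $G\ge0$, the bound (iv) gives $0\le\hat G\le1/\max(\rho,K_\epsilon)$. It follows that
\begin{equation}
G_0\le\Sigma(\rho)+\frac1g,\qquad
\int dt\,G(0,t)^2\le\frac{1}{g\rho},\qquad
\int dt\,G(0,t)^3\le\frac{1}{g^2\rho}.\label{Eq.IR}
\end{equation}
To see this, use $K\ge g|\omega|$ and
\begin{equation}
\int\frac{d\omega}{2\pi}\max(\rho,g|\omega|)^{-2}=\frac{2}{\pi g\rho},\qquad
\int\frac{d\omega}{2\pi}\max(\rho,g|\omega|)^{-3/2}=\frac{3}{\pi g\sqrt\rho}.
\end{equation}
The first bound in Eq.~(\ref{Eq.IR}) then follows from $1/\max(\rho,K)\le1/(\rho+K)+\rho/\max(\rho,K)^2$. The second follows from Parseval's identity, and the third from the Hausdorff--Young inequality $\|G\|_3\le\|\hat G\|_{3/2}$. The factors $2/\pi$ and $9/\pi^2$ are smaller than one, which absorbs the difference between frequency sums and integrals.

\subsection{Matching the susceptibility}

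\begin{lemma}\label{L.4}
Under the hypotheses of the Proposition, let $1/g\le\rho\le1/2$ and suppose that $\chi>1/\rho$ at $\lambda=0$. Then there is $\lambda>0$ with $\chi=1/\rho$. At this point, with an absolute constant $C_0$,
\begin{equation}
\rho\le r\le C_0\rho,\qquad G_0\ge\Sigma(\rho)-C/g,\qquad v'(G_0)\le C .
\end{equation}
\end{lemma}

\begin{proof}
On the finite lattice $\chi$ is continuous and decreases to zero with $\lambda$, so the point exists. For $V_{\rm par}$, Eq.~(\ref{Eq.Sdiff}) gives $\widetilde\Sigma(2)\ge2/5$ if $g_0$ is large. By Eq.~(\ref{Eq.meanfield}), $\chi^{-1}\ge1+v(2/5)>1/2$ at $\lambda=1$. Hence our point has $\lambda<1$, and $\widetilde\Sigma(r)\ge\widetilde\Sigma(1+\lambda)\ge2/5$. For both potentials, therefore, Lemma~\ref{L.3} applies and $v'\le C$ on $[\widetilde\Sigma(r),\infty)$.

By Eqs.~(\ref{Eq.first}), (\ref{Eq.Sdiff}) and (\ref{Eq.IR}), we have $r\ge\rho$ and
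\begin{equation}
\Sigma(\rho)-\frac{1+\ln(r/\rho)}{g}\le\widetilde\Sigma(r)\le G_0\le\Sigma(\rho)+\frac1g .\label{Eq.sandwich}
\end{equation}
Lemma~\ref{L.3} and $1/g\le\rho$ now give
\begin{equation}
r-\rho\le v(G_0)-v\big(\widetilde\Sigma(r)\big)+\frac{C}{g^2\rho}\le C\rho\Big(1+\ln\frac r\rho\Big).
\end{equation}
This bounds $r/\rho$ by an absolute constant. The bound on $G_0$ follows from Eq.~(\ref{Eq.sandwich}).
\end{proof}

\subsection{Proof of part (a)}

Suppose that $\chi>g$ at $\lambda=0$, and apply Lemma~\ref{L.4} with $\rho=1/g$. Then $v(G_0)\le r\le C_0/g$, so $G_0\le y_*+C/g$ for $g\ge g_0$. Hence $\Sigma(1/g)\le y_*+C/g$. This contradicts the hypothesis if $C_1$ is large enough. \hfill$\square$

\section{The localized side}
\label{App.loc}

We prove part (b). We choose a large number $N$, then $C_2$ depending on $N$, and finally $g_0\ge2N$. Set
\begin{equation}
\rho=N/g,\qquad \ell=g/\rho,\qquad d=2(7+C_0)\rho .
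\end{equation}
Rounding $\ell$ to a multiple of $\epsilon$ has no effect in the limit.

\subsection{The starting point on the ring}

Whenever $\chi\le1/\rho$, Eq.~(\ref{Eq.IR}) gives $G_0\le y_*-(C_2-1)/g$. By concavity, $v(G_0)\le-v'(y_*)(C_2-1)/g$. We choose $C_2$ so large that this is at most $-d$. Since $r=\lambda+v(G_0)>0$, the inequality $\chi\le1/\rho$ then forces $\lambda>d$.

In particular Lemma~\ref{L.4} applies. It provides $\lambda_1>d$ at which $\chi=1/\rho$ and $r\le C_0\rho$. In the next subsection $G$, $G_0$ and $r$ refer to the ring at $\lambda_1$.

\subsection{The fluctuations of one block}

Let $D_\lambda$ be the correlation function of a block of length $\ell$. Put $\lambda_2=\lambda_1-d>0$ and
\begin{equation}
\chi_B=\max_t\int du\,D_{\lambda_2}(t,u).
\end{equation}
By (i), $D_{\lambda_1}\le G$, and $\chi_B$ bounds the row sums, hence the operator norm, of $D_\lambda$ for all $\lambda\ge\lambda_2$. Equation~(\ref{Eq.Leb}) gives
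\begin{equation}
-\partial_\lambda\|D_\lambda(t,\cdot)\|_2\le\chi_B\|D_\lambda(t,\cdot)\|_2,\qquad
-\partial_\lambda D_\lambda(t,t)\le\|D_\lambda(t,\cdot)\|_2^2 .
\end{equation}
At $\lambda_1$ we have $\|D_{\lambda_1}(t,\cdot)\|_2^2\le1/N$ by Eq.~(\ref{Eq.IR}). Integrating down to $\lambda_2$, we obtain
\begin{equation}
D_{\lambda_2}(t,t)\le G_0+\frac dN\,e^{2d\chi_B}.\label{Eq.blockvar}
\end{equation}

Next we bound the lowest eigenvalue of $K$ in the block. We use $K\le2g|\omega|+\omega^2$ and the trial function $\sin(\pi t/\ell)$ on $[0,\ell]$. In this state the mean of $\omega^2$ is $\pi^2/\ell^2$, so the mean of $|\omega|$ is at most $\pi/\ell$. The eigenvalue is thus at most $2\pi\rho+\pi^2\rho^2/g^2$ in the continuum, and below $7\rho$ on the lattice.

The positivity statement of Lemma~\ref{L.2} for the block, Eq.~(\ref{Eq.blockvar}), and the concavity of $v$ now give
\begin{equation}
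0<7\rho+\lambda_2+v(G_0)+C\frac dNe^{2d\chi_B}
=7\rho+r-d+C\frac dNe^{2d\chi_B}\le-\frac d2+C\frac dNe^{2d\chi_B}.
\end{equation}
Therefore $\rho\chi_B\ge c\ln(N/2C)$, where $c$ and $C$ do not depend on $N$.

Now take a block of length $3\ell$ at $\lambda=0$, and let $\phi=(3\ell)^{-1}\int dt\,x_t$ be its average position. The small block can be translated inside the large one over a distance $2\ell$. By (i), the row sum of the correlation function of the large block is thus at least $\chi_B$ on a set of times of length $2\ell$. Hence
\begin{equation}
\langle\phi^2\rangle\ge\frac{2\ell\chi_B}{9\ell^2}=\frac{2\rho\chi_B}{9g}\ge2b^2,\qquad b^2=\frac{4\pi J_0}{g},\label{Eq.phi}
\end{equation}
where the last inequality holds once we fix $N$ large enough.

\subsection{Comparison with the Ising chain}

We return to the ring at $\lambda=0$ with $h>0$. We divide it into consecutive blocks of length $3\ell$ and decouple the remainder. Two times in blocks $i\ne j$ are at most $6\ell|i-j|$ apart. By Eq.~(\ref{Eq.J}) and (i), replacing their coupling by $g/[\pi(6\ell)^2(i-j)^2]$ can only lower $\langle x_t\rangle_h$. The block averages then have the weight
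\begin{equation}
\exp\Big[\frac{g}{4\pi}\sum_{i<j}\frac{\phi_i\phi_j}{(i-j)^2}+3\ell h\sum_i\phi_i\Big]\prod_id\nu(\phi_i),\label{Eq.chain}
\end{equation}
where $\nu$ is the even distribution of $\phi$ in one block at $h=0$.

We compare this with the same weight for variables $\psi_i=\pm b$, following Wells \cite{Wells}. In the product of the two systems, the exponential expands in the variables $\phi_i\pm\psi_i$ with nonnegative coefficients. Thus $\langle\phi_i\rangle\ge\langle\psi_i\rangle$, provided that the single-site average of $(\phi+\psi)^p(\phi-\psi)^q$ is nonnegative for all integers $p,q\ge0$.

This average vanishes if $p+q$ is odd, and it is nonnegative if both are even. If both are odd, we may assume $p\ge q$. Averaging over $\psi$ leaves $(\phi^2-b^2)^qw(\phi)$, where $w=\frac12[(\phi+b)^{p-q}+(\phi-b)^{p-q}]$ is nondecreasing in $|\phi|$. This is at least $(\phi^2-b^2)^qw(b)$. The variable $z=\phi^2/b^2-1$ satisfies $z\ge-1$, and its mean is at least one by Eq.~(\ref{Eq.phi}). With $z_+=\max(z,0)$, Jensen's inequality gives
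\begin{equation}
\int d\nu\,z^q\ge\Big(\int d\nu\,z_+\Big)^q-1\ge0,
\end{equation}
as required.

The variables $\psi_i/b$ form the Ising chain (vi) in a positive field. By convexity of its pressure, its average magnetization is at least $M_0$ in the limit of many blocks. Since $\langle x_t\rangle_h$ does not depend on $t$ in the original ring, we conclude that $M\ge bM_0>0$. \hfill$\square$

\section{Location of the transition}
\label{App.final}

We prove Theorem~\ref{Th.2}. Its hypothesis reads $g_p\le L/4$, and we take $L_0\ge4g_0$ large. By Eq.~(\ref{Eq.Slow}) with $\bar g=L/2$ and by Eq.~(\ref{Eq.Sup}),
\begin{equation}
\Sigma(1)>2/\pi\quad\text{for }g\le L/4,\qquad\quad \Sigma(1/g)\le1/4\quad\text{for }g\ge2L.\label{Eq.ends}
\end{equation}

\subsection{The solution of the criterion}

The function $\Sigma(1/L)$ is continuous and strictly decreasing in $g$. By Eq.~(\ref{Eq.ends}), Eq.~(\ref{Eq.criterion}) has a unique solution $g_*=\pi\alpha_*/2$, and it lies in $I=[L/4,2L]$. Equations~(\ref{Eq.Slow}) and (\ref{Eq.Sup}) then give
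\begin{equation}
\pi y_*(g_*+g_p)\ge L+3\ln L-3,\qquad \pi y_*g_*\le L+3\ln L+3 .\label{Eq.gstar}
\end{equation}
Thus Eq.~(\ref{Eq.main}) follows from the first claim of the theorem.

For $g\in I$ set $\bar g=g+g_p$. On the interval $1/(L\bar g)\le\omega\le\bar g/\mu$ we have $1/L+K\le3\bar g\omega$. Therefore
\begin{equation}
-\partial_g\Sigma(1/L)=\frac1\pi\int_0^\infty\frac{\omega\,d\omega}{(1/L+K)^2}\ge\frac{\ln(L\bar g^2/\mu)}{9\pi\bar g^2}\ge\frac cL .\label{Eq.slope}
\end{equation}
Moreover, $|\Sigma(1/g)-\Sigma(1/L)|\le1/g$ on $I$ by Eq.~(\ref{Eq.Sdiff}).

\subsection{The two phases}

For $g\le L/4$ the particle is delocalized by Theorem~\ref{Th.1} and Eq.~(\ref{Eq.ends}). For $L/4\le g\le g_*-C$ with $C$ large, Eq.~(\ref{Eq.slope}) gives $\Sigma(1/g)\ge y_*+C_1/g$, and part (a) of the Proposition applies.

For $g\ge g_*+C$ we have $\Sigma(1/g)\le y_*-C_2/g$, by Eq.~(\ref{Eq.slope}) inside $I$ and by Eq.~(\ref{Eq.ends}) beyond it. Part (b) gives localization, except for the parabolic well with $\Sigma(1/g)<1/2$.

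In this remaining case we add a curvature $\lambda=s-1\ge0$, which can only lower $M$. The substitution $x=x'/s$, $t=st'$ restores the potential $V_{\rm par}$ up to a constant. It changes the parameters to
\begin{equation}
g'=g/s^2,\qquad g_p'=g_p/s^2,\qquad \mu'=\mu/s^3,\qquad \theta'=\theta/s .
\end{equation}
Consider the variance $\Sigma(1/g')$ of the rescaled model as a function of $s$. It is continuous and lies below $1/2$ at $s=1$. When $g'=L/4$ it exceeds $2/\pi$, by Eq.~(\ref{Eq.Slow}) with $\bar g=L/2$. It therefore equals $1/2$ for some $s$ with $g'\ge L/4\ge g_p'$. For large $L_0$, part (b) applies to this rescaled model, so $M>0$. This completes the proof of Theorem~\ref{Th.2}. \hfill$\square$

\subsection{The limit of a large cutoff}

For $\omega_c\to\infty$ at fixed $\tau_p>0$, the parameters $g_p$ and $\theta$ have positive finite limits. Let $g=g_*$ and $\bar g=g_*+g_p$. The kernel $\bar g\omega+\mu\omega^2$ exceeds $K$ by $g_p\omega/(1+\theta\omega)$. Replacing $K$ by it changes $\Sigma(1/L)$ by at most
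\begin{equation}
\frac{g_p}{\pi g}\int_0^\infty\frac{d\omega}{(1+\theta\omega)(1/L+g\omega)}=O\Big(\frac{\ln L}{L^2}\Big).
\end{equation}
Applying Eq.~(\ref{Eq.Sup}) to the new kernel gives $\pi y_*(g_*+g_p)\le L+3\ln L+C+o(1)$. Together with Eq.~(\ref{Eq.gstar}), this proves the statement on large cutoffs in Sec.~\ref{Sec.results}.

\end{document}
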